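\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathscr{A}}
\newcommand{\LM}{LM(\mathscr{A})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CJ}{\mathcal{C}_J}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\spec}{\operatorname{spec}}

\begin{document}

\title[Rieffel's conjecture with the optimal number of derivatives]{Rieffel's conjecture for an arbitrary C$^*$-algebra, with the optimal number of derivatives}
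\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\A$ be any C$^*$-algebra, $E_n$ the Hilbert module $L^2(\R^n)\otimes\A$, and $J$ a skew-symmetric transformation of $\R^n$ of rank $r$. We prove that the bounded Heisenberg smooth operators on $E_n$ which commute with Rieffel's $J$-twisted right multiplications are exactly the twisted left multiplications by smooth functions, bounded with all their derivatives, with values in the left multipliers of $\A$. This removes both the unit and the adjointability hypothesis from a theorem of Cabral and Melo. We then find how much smoothness is needed. In the H\"older--Zygmund scale, passing from the operator to its symbol costs exactly $r$ derivatives. Passing from the symbol to the operator costs exactly $r/2$ derivatives if $\A$ is subhomogeneous, and exactly $r$ otherwise. For $J\neq0$ all the endpoint statements fail. We also extend Cordes' characterization of pseudodifferential operators to every C$^*$-algebra.
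\end{abstract}

\maketitle

\section{Introduction}

M.A.~Rieffel's deformation of a C$^*$-algebra along an action of $\R^n$ \cite{rieffel} receives its norm from an algebra of pseudodifferential operators on a Hilbert module. This paper is about recognizing those operators from their behavior under conjugation. We first set up the notation.

Let $\A\neq0$ be a C$^*$-algebra, with or without a unit. For a Banach space $Y$, let $\Sch^Y(\R^n)$ be the $Y$-valued Schwartz space and $\B^Y(\R^n)$ the space of smooth $Y$-valued functions which are bounded together with each derivative. The superscript is dropped for $Y=\mathbb C$. Completing $\Sch^\A(\R^n)$ for the inner product $\langle g,h\rangle=\int g(x)^*h(x)\,dx$ gives a Hilbert $\A$-module $E_n$. The algebra of \emph{left multipliers}
\[
\LM:=\{b\in\A^{**}: b\A\subseteq\A\}
\]
is isometrically identified with the algebra of bounded right module maps on $\A$ \cite[\S3.12]{pedersen}. The adjointable ones form the multiplier algebra $M(\A)$. If $\A$ is unital, then $\LM=M(\A)=\A$.

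A symbol $a\in\B^{\LM}(\R^{2n})$ defines a continuous operator on $\Sch^\A(\R^n)$ by
\begin{equation}\label{eq:op}
\Op(a)g(x):=(2\pi)^{-n/2}\int a(x,\xi)\,\hat g(\xi)\,e^{ix\cdot\xi}\,d\xi,\qquad \hat g(\xi):=(2\pi)^{-n/2}\int e^{-iy\cdot\xi}g(y)\,dy.
\end{equation}
Fix a skew-symmetric transformation $J$ of $\R^n$, and put $\Theta:=J/2\pi$ and $r:=\operatorname{rank}J$, an even number. Left and right multiplication for Rieffel's product $\times_J$ are given by
\begin{equation}\label{eq:LR}
L_f:=\Op(f^\Theta),\quad\text{where } f^\Theta(x,\xi):=f(x-\Theta\xi),\qquad\text{and}\qquad R_g(h):=h\times_Jg=L_h(g).
\end{equation}
For $g\in\Sch^\A(\R^n)$ the operator $R_g$ is bounded on $E_n$ (see \eqref{eq:R}), although it need not be a module map. We denote by $\CJ$ the set of \emph{all} bounded linear operators on the Banach space $E_n$ which commute with every such $R_g$.

Modulo its center, the Heisenberg group acts on $E_n$ through the unitaries
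\[
U_zg(y):=e^{i\xi\cdot y}g(y-x),\qquad z=(x,\xi)\in\R^{2n}.
\]
The \emph{orbit} of a bounded operator $T$ is the function $O_T(z):=U_z^{-1}TU_z$. Its regularity always refers to the operator norm, and $T$ is \emph{Heisenberg smooth} if $O_T$ is $C^\infty$.

For $\A=\mathbb C$, H.O.~Cordes \cite{cordes79} identified the Heisenberg smooth operators with the $\Op(a)$, $a\in\B(\R^{2n})$; see also Beals \cite{beals}. At the end of \cite[Chapter 4]{rieffel}, Rieffel conjectured that the adjointable Heisenberg smooth operators commuting with the right multiplications are the $L_f$ with $f\in\B^\A(\R^n)$. Melo and Merklen proved this for $\A=\mathbb C$ \cite{mm1}. Merklen \cite{merklen} showed that, for separable $\A$, it would follow from an $\A$-valued form of Cordes' theorem. That form was obtained for commutative separable unital algebras and for matrices over them \cite{mm2,mm3}. Cabral and Melo \cite{cm} then proved the conjecture for every unital $\A$, by a method which bypasses Cordes' characterization. They use the unit, adjointability and infinite differentiability. The symbol map on which they rely (see also \cite{mm2,cfm}) differentiates the orbit $4n$ times, whatever $J$ is.

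We remove the first two hypotheses and replace the third by the best possible one. For $u\in L^2(\R^n)$, let $\iota_u\colon\A\to E_n$ be the adjointable map $b\mapsto ub$, which has norm $\|u\|_2$. A bounded module map $T$ on $E_n$ has \emph{coefficients}
\[
T_{u,v}:=\iota_u^*\,T\,\iota_v\in\LM,\qquad u,v\in L^2(\R^n).
\]

\begin{thmA}
Let $\A$ be any C$^*$-algebra. A bounded linear operator $T$ on $E_n$ is Heisenberg smooth and belongs to $\CJ$ if, and only if, $T=L_f$ for some $f\in\B^{\LM}(\R^n)$. The function $f$ is unique. It takes values in $M(\A)$ exactly when $T$ is adjointable, and in $\A$ exactly when all the coefficients of $T$ lie in $\A$.
\end{thmA}

For unital $\A$, adjointability is thus a conclusion. In general it can fail. Let $\A$ consist of the convergent sequences of compact operators on $\ell^2$. The sequence of matrix units $(e_{1k})_{k\geq1}$ is a left multiplier but not a multiplier, and it can be used as a constant symbol. Theorem A decides the conjecture in all remaining cases.

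\begin{theorem*}[Rieffel's conjecture for an arbitrary C$^*$-algebra]
The adjointable Heisenberg smooth operators in $\CJ$ are the $L_f$ with $f\in\B^{M(\A)}(\R^n)$. One may replace $M(\A)$ by $\A$ here if, and only if, $\A$ is unital.
\end{theorem*}

\begin{proof}
The first assertion is contained in Theorem A. The second holds because the symbol of the identity operator is the constant $1\in M(\A)$.
\end{proof}

Our main quantitative result concerns finite smoothness. For $s>0$, let $\Lambda^s$ denote the H\"older--Zygmund class of bounded Banach space valued functions (Appendix \ref{sect:appendix}). It is the usual H\"older class when $s\notin\Z$. Let $C^k_b$ be the class of functions with bounded continuous derivatives up to order $k$. For nonsmooth symbols, \eqref{eq:op} is read weakly, as in \eqref{eq:weak}. Recall that $\A$ is \emph{subhomogeneous} if the dimensions of its irreducible representations have a finite upper bound, and set
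\[
\kappa:=\begin{cases} r/2,&\text{if $\A$ is subhomogeneous},\\ r,&\text{otherwise}.\end{cases}
\]

\begin{thmB}
Let $\A\neq0$ be any C$^*$-algebra and let $s>0$.
\begin{enumerate}
\item[(a)] If $T\in\CJ$ and $O_T\in\Lambda^{s+r}$, then $T=L_f$ for a unique $f\in\Lambda^s(\R^n,\LM)$, and $\|f\|_{\Lambda^s}\leq C\|O_T\|_{\Lambda^{s+r}}$.
\item[(b)] If $f\in\Lambda^{s+\kappa}(\R^n,\LM)$, then $L_f\in\CJ$ and $\|O_{L_f}\|_{\Lambda^s}\leq C\|f\|_{\Lambda^{s+\kappa}}$.
\end{enumerate}
Suppose moreover that $J\neq0$.
\begin{enumerate}
\item[(c)] Whatever $\A$, $J$ and $s$ are, neither $r$ in \textup{(a)} nor $\kappa$ in \textup{(b)} can be lowered.
\item[(d)] There is an adjointable $T\in\CJ$ with orbit of class $C^r$ which is not $L_f$ for any $f\in L^\infty(\R^n,\LM)$. There is an $f\in C_b^\kappa(\R^n,\A)$ for which $L_f$ is not bounded on $E_n$.
\end{enumerate}
\end{thmB}

So, for $J\neq0$, the least number of continuous derivatives of the orbit which guarantees a bounded symbol is $\operatorname{rank}J+1$. The least number of bounded derivatives of the symbol which guarantees a bounded operator is $\kappa+1$, and this number detects whether $\A$ is subhomogeneous.

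Our route to Theorem A is the one proposed in \cite{merklen}. It becomes available because Cordes' characterization holds with no restriction on $\A$.

\begin{thmC}
Let $\A\neq0$ be any C$^*$-algebra and let $s>0$.
\begin{enumerate}
\item[(a)] Every bounded module map $T$ on $E_n$ with $O_T\in\Lambda^{s+n}$ equals $\Op(a)$ for a unique $a\in\Lambda^s(\R^{2n},\LM)$, and $\|a\|_{\Lambda^s}\leq C\|O_T\|_{\Lambda^{s+n}}$.
\item[(b)] If $a\in\Lambda^{s+n}(\R^{2n},\LM)$, then $\Op(a)$ is bounded and $\|O_{\Op(a)}\|_{\Lambda^s}\leq C\|a\|_{\Lambda^{s+n}}$.
\item[(c)] $\Op$ is a bijection from $\B^{\LM}(\R^{2n})$ onto the Heisenberg smooth module maps. It carries $\B^{M(\A)}(\R^{2n})$ onto the adjointable ones.
\end{enumerate}
The loss of $n$ derivatives is optimal in both \textup{(a)} and \textup{(b)}.
\end{thmC}

Several ingredients come from the scalar theory. Writing an operator as an average of phase space translates of a trace class operator is the method of Cordes and Kato \cite{cordes75,kato}, and is basic to Werner's quantum harmonic analysis \cite{werner}. Fulsche and van Luijk \cite{fvl} used that formalism to reprove and extend Cordes' theorem for scalar symbols, and obtained reverse Calder\'on--Vaillancourt estimates. A Beals criterion for symbols with values in Hilbert space operators can be found in \cite{dls}. For $\A=\mathbb C$, the boundedness threshold in Theorem C(b) is classical \cite{coifmanmeyer,boulk95}, and the threshold $r/2$ in Theorem B(b) is in substance Boulkhemair's theorem on the Weyl quantization \cite{boulk99}. The reduction to symbols with compact spectrum also comes from these works. To our knowledge, what is new is the treatment of arbitrary $\A$, the determination of the exact loss in Theorem B(a), the dichotomy for $\kappa$, and the endpoint statements in Theorem B(d).

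Section \ref{sect:compact} compares the norm of an operator with that of its symbol when the spectrum lies in a box. Theorem C follows in Section \ref{sect:cordes}, and Theorem A in Section \ref{sect:A}. In Section \ref{sect:rank} we adapt the box to $J$ and improve the estimate for subhomogeneous algebras. Section \ref{sect:examples} contains the counterexamples, and Section \ref{sect:B} completes the proof of Theorem B.

\section{Symbols and orbits with compact spectrum}\label{sect:compact}

We write $X\lesssim Y$ for $X\leq CY$, and $X\asymp Y$ if also $Y\lesssim X$. The constants may depend on $n$, $J$, the smoothness indices and, in the subhomogeneous case, the bound on the dimensions. Inner products are linear in the second variable, and vector-valued integrals and $L^\infty$ spaces are those of Bochner.

Let $Y$ be a Banach space, $F\in L^\infty(\R^m,Y)$ and $\psi\in\Sch(\R^m)$. We put
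\[
\psi(D)F:=\psi^\vee*F,\qquad \psi^\vee(z):=(2\pi)^{-m}\int\psi(w)e^{iw\cdot z}\,dw .
\]
Then $\|\psi(D)F\|_\infty\leq\|\psi^\vee\|_1\|F\|_\infty$, and $\|\psi^\vee\|_1$ is unchanged when $\psi$ is composed with an invertible linear map. The \emph{spectrum} $\spec F$ is the support of the distributional Fourier transform of $F$. Equivalently, it is the smallest closed set such that $\psi(D)F=0$ for all $\psi\in C_c^\infty$ supported in its complement. If it is compact and $\psi=1$ near it, then $F=\psi(D)F\in\B^Y(\R^m)$.

For $u,v\in\Sch(\R^n)$, let
\[
K_{u,v}(y,\eta):=(2\pi)^{-n/2}\,\overline{u(y)}\,\hat v(\eta)\,e^{iy\cdot\eta}.
\]
These functions span a dense subspace of $\Sch(\R^{2n})$. A substitution and Plancherel's theorem give
\begin{equation}\label{eq:K}
K_{U_zu,U_zv}=K_{u,v}(\,\cdot-z),\qquad \int\overline{K_{u,v}}\,K_{u',v'}=(2\pi)^{-n}\langle u',u\rangle\langle v,v'\rangle .
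\end{equation}
Given a bounded module map $T$ on $E_n$ and $a\in L^\infty(\R^{2n},\LM)$, we write $T=\Op(a)$, and say that $\Op(a)$ is bounded, if
\begin{equation}\label{eq:weak}
T_{u,v}=\int a(\zeta)K_{u,v}(\zeta)\,d\zeta,\qquad u,v\in\Sch(\R^n).
\end{equation}
Each of $T$ and $a$ determines the other. For $a\in\B^{\LM}(\R^{2n})$, this condition says that $T$ extends the operator \eqref{eq:op}, because the algebraic tensor product $\Sch(\R^n)\otimes\A$ is dense in $\Sch^\A(\R^n)$. The relation \eqref{eq:weak} is \emph{closed}: it is preserved when the operators converge in norm and the symbols converge uniformly.

For any bounded $T$ we have $U_z^{-1}O_T(z')U_z=O_T(z+z')$. Hence a continuous orbit is uniformly continuous, and each derivative of an orbit has constant norm. Also, if $O_T$ is continuous, then $\psi(D)O_T$ is the orbit of its own value at $0$.

\begin{lemma}\label{lem:basic}
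Let $T=\Op(a)$, with $a$ bounded and continuous.
\begin{enumerate}
\item[(i)] The symbol $a$ takes values in a closed subspace $Y\subseteq\LM$ if, and only if, all $T_{u,v}$ lie in $Y$. In particular, $a$ is $M(\A)$-valued if $T$ is adjointable.
\item[(ii)] $O_T(z)=\Op(a(\,\cdot+z))$. If $O_T$ is continuous, then $\psi(D)O_T$ is the orbit of $\Op(\psi(D)a)$ for all $\psi\in\Sch(\R^{2n})$, and $\spec O_T=\spec a$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:weak}, a functional $\varphi\in\LM^*$ annihilates all the coefficients exactly when $\varphi\circ a=0$. So (i) follows from the Hahn--Banach theorem. The first assertion of (ii) follows from $O_T(z)_{u,v}=T_{U_zu,U_zv}$ and \eqref{eq:K}. Integration against $\psi^\vee$ gives the second. Thus $\psi(D)O_T=0$ is equivalent to $\psi(D)a=0$, which gives the third.
\end{proof}

In the next estimate, the box may be very thin in some directions. This is what will allow us to replace the dimension by the rank of $J$.

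\begin{proposition}\label{prop:box}
Let $Q=\prod_{i=1}^{2n}[-R_i,R_i]$, where $R_i>0$ and $R_iR_{n+i}\geq1$ for $1\leq i\leq n$. Put $\delta(Q):=(R_1\cdots R_{2n})^{1/2}$. There is a constant $C_n$, depending only on $n$, with the following properties.
\begin{enumerate}
\item[(i)] Let $a\colon\R^{2n}\to\LM$ be bounded and continuous, with $\spec a\subseteq Q$. Then $\Op(a)$ is bounded, has a continuous orbit, and satisfies $\|\Op(a)\|\leq C_n\delta(Q)\|a\|_\infty$. It is adjointable if $a$ is $M(\A)$-valued.
\item[(ii)] Let $T$ be a bounded module map whose orbit is continuous, with $\spec O_T\subseteq Q$. Then $T=\Op(a)$ for some $a\in\B^{\LM}(\R^{2n})$ with $\|a\|_\infty\leq C_n\delta(Q)\|T\|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the Gaussians
\[
u(y):=\prod_{i=1}^nR_i\,e^{-R_i^2y_i^2/2},\qquad v(y):=\prod_{i=1}^ne^{-y_i^2/(2R_{n+i}^2)},
\]
which satisfy $\|u\|_2\|v\|_2=\pi^{n/2}\delta(Q)$. For $w=(p,q)\in\R^{2n}$, set
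\[
m(w):=\int e^{iw\cdot\zeta}K_{u,v}(\zeta)\,d\zeta=\int u(y)\,e^{ip\cdot y}\,v(y+q)\,dy .
\]
This is a Schwartz function. With $\varepsilon_j:=(R_jR_{n+j})^{-1}\in(0,1]$, we have
\[
m(R_1w_1,\dots,R_{2n}w_{2n})=\prod_{j=1}^n\mu(\varepsilon_j,w_j,w_{n+j}),
\]
where
\[
\mu(\varepsilon,p,q):=\int_\R e^{ipt-t^2/2-(\varepsilon t+q)^2/2}\,dt=\sqrt{\frac{2\pi}{1+\varepsilon^2}}\,\exp\Bigl(\frac{(ip-\varepsilon q)^2}{2(1+\varepsilon^2)}-\frac{q^2}2\Bigr).
\]
The function $\mu$ is smooth and has no zeros on $[0,1]\times\R^2$. Fix a real $\theta\in C_c^\infty(\R^{2n})$ equal to $1$ near $[-1,1]^{2n}$, and let
\[
\sigma(w):=\theta(w_1/R_1,\dots,w_{2n}/R_{2n})/m(w).
\]
As $Q$ varies, the functions $\sigma(R_1w_1,\dots,R_{2n}w_{2n})$ stay in a bounded subset of $C_c^\infty(\R^{2n})$. Therefore
\begin{equation}\label{eq:sigma}
\sigma m=1\ \text{ near }Q,\qquad \|\sigma^\vee\|_1=\|\bar\sigma^\vee\|_1\leq C_n'.
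\end{equation}

(i) For $b\colon\R^{2n}\to\LM$ bounded and continuous, and $g\in\Sch(\R^n)\otimes\A$, define
\[
G_vg(z):=\iota_{U_zv}^*\,g,\qquad \Gamma_{u,v}(b)g:=(2\pi)^{-n}\int\iota_{U_zu}\bigl(b(z)\,G_vg(z)\bigr)\,dz .
\]
The integral converges in $E_n$, since $G_vg\in\Sch(\R^{2n})\otimes\A$. For $h\in\Sch(\R^n)\otimes\A$,
\begin{equation}\label{eq:Gamma}
\langle h,\Gamma_{u,v}(b)g\rangle=(2\pi)^{-n}\int G_uh(z)^*\,b(z)\,G_vg(z)\,dz .
\end{equation}
The scalar Plancherel theorem, applied to elementary tensors, gives
\[
(2\pi)^{-n}\int G_vg(z)^*G_vg(z)\,dz=\|v\|_2^2\,\langle g,g\rangle ,
\]
and likewise for $G_uh$. Moreover, $b(z)^*b(z)\leq\|b\|_\infty^2$ in $\A^{**}$. By the Cauchy--Schwarz inequality for Hilbert modules, $\Gamma_{u,v}(b)$ therefore extends to a module map of norm at most $\|u\|_2\|v\|_2\|b\|_\infty$. If $b$ is $M(\A)$-valued, \eqref{eq:Gamma} shows that $\Gamma_{v,u}(b^*)$ is its adjoint. By \eqref{eq:K},
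\[
\Gamma_{u,v}(b)_{u',v'}=(2\pi)^{-n}\int\langle u',U_zu\rangle\langle U_zv,v'\rangle\,b(z)\,dz=\int\bigl(\overline{K_{u,v}}*b\bigr)\,K_{u',v'} .
\]
This means that $\Gamma_{u,v}(b)=\Op(\bar m(D)b)$.

Now take $b:=\bar\sigma(D)a$, which is $M(\A)$-valued if $a$ is. By \eqref{eq:sigma}, $\bar m(D)b=a$ and $\|b\|_\infty\leq C_n'\|a\|_\infty$. This proves the estimate and the claim about adjoints. Applying the estimate to $a(\,\cdot+z)-a$ shows that the orbit is continuous.

(ii) The function $b(z):=O_T(z)_{u,v}$ is continuous, has spectrum in $Q$, and is bounded by $\|u\|_2\|v\|_2\|T\|$. Put $a:=\sigma(D)b$. By \eqref{eq:sigma} it satisfies the required bound, so only \eqref{eq:weak} needs checking.

Fix $\varphi\in\LM^*$. The sesquilinear form $(u',v')\mapsto\varphi(T_{u',v'})$ is bounded on $L^2(\R^n)$. By the Schwartz kernel theorem, there is $a_\varphi\in\Sch'(\R^{2n})$ such that
\[
\varphi(T_{u',v'})=a_\varphi(K_{u',v'}),\qquad u',v'\in\Sch(\R^n).
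\]
Taking $u'=U_zu$ and $v'=U_zv$ gives $\varphi\circ b=m(D)a_\varphi$. Since $m$ has no zeros, the Fourier transform of $a_\varphi$ is supported in $Q$. Hence $\varphi\circ a=(\sigma m)(D)a_\varphi=a_\varphi$. As $\varphi$ is arbitrary, \eqref{eq:weak} holds.
\end{proof}

\section{Cordes' characterization over an arbitrary C$^*$-algebra}\label{sect:cordes}

From now on we use the dyadic multipliers $P_j$ and the facts (Z1)--(Z3) of Appendix \ref{sect:appendix}.

\begin{proof}[Proof of Theorem C]
(a) The module map $T_j:=(P_jO_T)(0)$ has orbit $P_jO_T$. Its spectrum lies in the ball of radius $2^{j+1}$, hence in a cube $Q$ with $\delta(Q)=2^{(j+1)n}$. By Proposition \ref{prop:box}(ii) and (Z1), $T_j=\Op(a_j)$ with
\[
\|a_j\|_\infty\lesssim2^{jn}\|T_j\|\lesssim2^{-js}\|O_T\|_{\Lambda^{s+n}} .
\]
By Lemma \ref{lem:basic}, $\spec a_j$ lies in the same ball. So (Z2) gives the required bound for $a:=\sum_ja_j$. Since $T=\sum_jT_j$ in norm and \eqref{eq:weak} is closed, $T=\Op(a)$.

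(b) By Proposition \ref{prop:box}(i) and (Z1), $\|\Op(P_ja)\|\lesssim2^{-js}\|a\|_{\Lambda^{s+n}}$. Thus $\sum_j\Op(P_ja)$ converges in norm, and its sum is $\Op(a)$. The orbit of the $j$th term has spectrum in the ball of radius $2^{j+1}$, so (Z2) applies to the sum of the orbits.

(c) The bijection follows from (a), (b) and (Z3). If $a$ is $M(\A)$-valued, then every $\Op(P_ja)$ is adjointable, and so is their sum. The converse is Lemma \ref{lem:basic}(i).

For optimality we use operators on $L^2(\R^n)$, which act on $E_n$ with the same norm. Let $\gamma(x):=e^{-|x|^2/2}$ and $R\geq1$. Put $u_R:=R^{n/2}\gamma(R\,\cdot)$, $v_R:=R^{-n/2}\gamma(\cdot/R)$ and $T:=u_R\langle v_R,\cdot\,\rangle$. Up to the factor $(2\pi)^{n/2}$, the symbols of $T$ and $T^*$ are
\[
a(x,\xi)=R^n\gamma(Rx)\gamma(R\xi)e^{-ix\cdot\xi},\qquad a'(x,\xi)=R^{-n}\gamma(x/R)\gamma(\xi/R)e^{-ix\cdot\xi}.
\]
The derivatives of order $k$ of $O_T$ and of $a'$ are $O(R^k)$ and $O(R^{k-n})$, respectively. Hence
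\[
\|O_T\|_{\Lambda^t}\lesssim R^t,\qquad\|a'\|_{\Lambda^t}\lesssim R^{t-n},\qquad t>0.
\]
On the other hand, take differences in $x_1$ with step $1/R$. This gives $\|a\|_{\Lambda^s}\gtrsim R^{s+n}$. Such a translation changes $v_R$ by $o(1)$ in $L^2$, while it acts on $u_R$ as the unit translation acts on $\gamma$. So $\|O_{T^*}\|_{\Lambda^s}\gtrsim R^s$ for large $R$. Therefore neither estimate holds with a smaller loss. By the closed graph theorem, neither does the corresponding inclusion.
\end{proof}

\section{Proof of Theorem A}\label{sect:A}

\begin{lemma}\label{lem:commutant}
A bounded linear operator $T$ on $E_n$ belongs to $\CJ$ if, and only if, it is a module map and commutes with $U_{(\Theta w,w)}$ for all $w\in\R^n$. In that case
\[
O_T=(o_T)^\Theta,\qquad\text{where } o_T(x):=O_T(x,0).
\]
If $T=\Op(a)$ with $a$ bounded and continuous, then $T\in\CJ$ if, and only if, $a=f^\Theta$ with $f:=a(\,\cdot\,,0)$.
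\end{lemma}

\begin{proof}
Write $V(w):=U_{(\Theta w,w)}$. By \eqref{eq:op} and \eqref{eq:LR},
\begin{equation}\label{eq:R}
R_gh=(2\pi)^{-n/2}\int\bigl(V(\xi)h\bigr)\,\hat g(\xi)\,d\xi,\qquad g,h\in\Sch^\A(\R^n).
\end{equation}
The right side converges in $E_n$ for every $h\in E_n$, and defines the bounded extension of $R_g$. So every bounded module map commuting with $V$ lies in $\CJ$.

Conversely, let $T\in\CJ$, $b\in\A$ and $w\in\R^n$. Choose $\hat g=(2\pi)^{n/2}\psi\,b$, and let $\psi\in C_c^\infty(\R^n)$ run through an approximate identity concentrating at $w$. Since $V$ is strongly continuous, $TR_gh=R_gTh$ becomes in the limit
\[
T\bigl((V(w)h)\,b\bigr)=(V(w)Th)\,b .
\]
For $w=0$, this says that $T$ is a module map. Hence $(TV(w)h-V(w)Th)b=0$ for all $b$, and so $TV(w)=V(w)T$.

Commutation with $V$ means that $O_T$ is invariant under translation by the vectors $(\Theta w,w)$, that is, $O_T(x,\xi)=O_T(x-\Theta\xi,0)$. If $T=\Op(a)$, Lemma \ref{lem:basic}(ii) shows that this is equivalent to the same invariance of $a$.
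\end{proof}

Now let $T\in\CJ$ be Heisenberg smooth. By Lemma \ref{lem:commutant} it is a module map, so Theorem C(c) gives $T=\Op(a)$ with $a\in\B^{\LM}(\R^{2n})$. By the lemma again, $T=L_f$ with $f=a(\,\cdot\,,0)$. Conversely, if $f\in\B^{\LM}(\R^n)$, then $L_f$ is bounded and Heisenberg smooth by Theorem C(c), and lies in $\CJ$ by the lemma. The operator determines $f^\Theta$, hence $f$. Since $f$ and $f^\Theta$ have the same range, the last two assertions of Theorem A follow from Theorem C(c) and Lemma \ref{lem:basic}(i). \qed

\section{Estimates in terms of the rank of $J$}\label{sect:rank}

After an orthogonal change of variables, we may assume that
\[
\R^n=\R^r\times\R^{n-r},\qquad\Theta=\Theta'\oplus0,\qquad\Theta'\text{ invertible}.
\]
Let $F$ be a bounded continuous function on $\R^n$. In the coordinates $(x-\Theta\xi,\xi)$, the function $F^\Theta$ is $F\otimes1$. Hence $F$ and $F^\Theta$ have equivalent norms in $\Lambda^s$ and in $C_b^k$, and
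\begin{equation}\label{eq:spec}
\spec F^\Theta=\{(w,\Theta w):w\in\spec F\}.
\end{equation}
For $T\in\CJ$ we may therefore work with $o_T$ in place of $O_T$. If $T=L_f$ has a continuous orbit and $f$ is bounded and continuous, Lemma \ref{lem:basic} yields
\begin{equation}\label{eq:equiv}
o_T(x)=L_{f(\cdot+x)},\qquad P_j\,o_T=o_{L_{P_jf}},\qquad\spec o_T=\spec f .
\end{equation}

For $u,v\in\Sch(\R^n)$, define the Schwartz function $\omega_{u,v}(x):=\int K_{u,v}(x+\Theta\xi,\xi)\,d\xi$. Let $W(w)$ be the operator $L_f$ with $f(x)=e^{iw\cdot x}$. Explicitly,
\begin{equation}\label{eq:W}
W(w)g(x)=e^{iw\cdot x}g(x+\Theta w),\qquad W(w)W(w')=e^{iw'\cdot\Theta w}\,W(w+w').
\end{equation}
For $f\in\B(\R^n)$, \eqref{eq:weak} becomes
\begin{equation}\label{eq:omega}
\langle u,L_fv\rangle=\int f\,\omega_{u,v},\qquad\text{and in particular}\qquad\langle u,W(w)v\rangle=\int e^{iw\cdot x}\omega_{u,v}(x)\,dx .
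\end{equation}

We need to compute norms in representations. Each representation of $\A$ is extended normally to $\A^{**}$.

\begin{lemma}\label{lem:irreps}
For $f\in\B^{\LM}(\R^n)$ we have $\|L_f\|=\sup_\pi\|L_{\pi\circ f}\|$. Here $\pi$ runs over the irreducible representations of $\A$, and $L_{\pi\circ f}$ acts on the Hilbert space $L^2(\R^n,H_\pi)$.
\end{lemma}

\begin{proof}
For $g\in\Sch^\A(\R^n)$ and a unit vector $\eta\in H_\pi$, let $g_\eta(x):=\pi(g(x))\eta$. Then
\[
\|g_\eta\|_2^2=\langle\eta,\pi(\langle g,g\rangle)\eta\rangle,\qquad L_{\pi\circ f}\,g_\eta=(L_fg)_\eta .
\]
Taking the supremum over $\pi$ and $\eta$ gives $\|L_f\|\leq\sup_\pi\|L_{\pi\circ f}\|$. Every bounded module map $T$ satisfies $\langle Tg,Tg\rangle\leq\|T\|^2\langle g,g\rangle$ \cite[2.8 and 2.9]{paschke}. Since $\eta$ is cyclic, the functions $g_\eta$ are dense in $L^2(\R^n,H_\pi)$, and the reverse inequality follows.
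\end{proof}

The next lemma is a form of Boulkhemair's scalar estimate \cite{boulk99}. We include a short proof.

\begin{lemma}\label{lem:scalar}
If $f\in\B(\R^n)$ has spectrum in the ball $|w|\leq R$, where $R\geq1$, then $\|L_f\|\lesssim R^{r/2}\|f\|_\infty$ on $L^2(\R^n)$.
\end{lemma}

\begin{proof}
The operator $L_f$ is the direct integral, over $x''\in\R^{n-r}$, of the operators $L_{f(\cdot,x'')}$ on $L^2(\R^r)$. Each $f(\cdot,x'')$ has spectrum in the ball of radius $R$. So we may assume that $r=n$.

By \eqref{eq:W} and the Stone--von Neumann theorem, $W$ is then, after a linear change of $w$, a multiple of the Schr\"odinger representation. In that representation, the Hilbert--Schmidt norm of $\int\hat h(w)W(w)\,dw$ is a constant multiple of $\|h\|_2$ \cite[Theorems 1.30 and 1.50]{folland}. Hence
\begin{equation}\label{eq:moyal}
\|L_h\|\lesssim\|h\|_2,\qquad h\in\Sch(\R^n).
\end{equation}

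Put $\rho:=(1+\|\Theta\|)R$ and $\ell:=\rho+2$. Tile $\R^n$ by a grid of cubes $I$ of side $\ell$. Let $1_I$ and $1_I(D)$ be the corresponding projections in position and in frequency. By \eqref{eq:op}, the operator $1_IL_f1_{I'}(D)$ depends only on the values of $f$ on $I-\Theta I'$, a set of diameter $O(R)$. Cutting $f$ off smoothly outside this set and using \eqref{eq:moyal}, we get
\begin{equation}\label{eq:local}
\|1_IL_f1_{I'}(D)\|\lesssim R^{n/2}\|f\|_\infty .
\end{equation}

Say that a bounded operator $S$ has propagation at most $t$ in position if $\langle u,Sv\rangle=0$ whenever the supports of $u$ and $v$ are at distance greater than $t$. It is enough to test this on Schwartz functions. If $t<\ell$, then $1_IS1_{I'}=0$ unless $I$ and $I'$ touch. So $S$ is a sum of $3^n$ block diagonals, and
\begin{equation}\label{eq:band}
\|S\|\leq3^n\sup_{I,I'}\|1_IS1_{I'}\| .
\end{equation}
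The same definition and inequality apply in frequency. By \eqref{eq:W}, $W(w)$ moves supports by $-\Theta w$ and Fourier supports by $w$. So \eqref{eq:omega} shows that $L_f$ has propagation at most $\rho$ in both senses.

Fix $\phi\in\Sch(\R^n)$ with $|\phi|\geq1$ on $[-\frac12,\frac12]^n$ and with $\hat\phi$ supported in the unit ball. Let $\phi_I(x):=\phi((x-x_I)/\ell)$, where $x_I$ is the center of $I$. Then $\phi_IL_f$ has propagation at most $\rho+1$ in frequency. Using \eqref{eq:band} first in position and then in frequency, we obtain
\[
\|L_f\|\leq3^n\sup_I\|\phi_IL_f\|\leq9^n\sup_{I,I'}\|\phi_IL_f1_{I'}(D)\|\leq9^n\sup_{I,I'}\sum_{I''}\Bigl(\sup_{I''}|\phi_I|\Bigr)\|1_{I''}L_f1_{I'}(D)\| .
\]
Since $\sum_{I''}\sup_{I''}|\phi_I|\lesssim1$, the lemma follows from \eqref{eq:local}.
\end{proof}

\begin{proposition}\label{prop:rank}
Let $R\geq1$.
\begin{enumerate}
\item[(i)] If $f\in\B^{\LM}(\R^n)$ has spectrum in the ball $|w|\leq R$, then $\|L_f\|\lesssim R^\kappa\|f\|_\infty$.
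\item[(ii)] If $T\in\CJ$, and $o_T$ is continuous with spectrum in that ball, then $T=L_f$ for some $f\in\B^{\LM}(\R^n)$ with $\|f\|_\infty\lesssim R^r\|T\|$.
\end{enumerate}
\end{proposition}

\begin{proof}
The set $\{(w,\Theta w):|w|\leq R\}$ lies in the box $Q$ given by
\[
R_i=R\quad(i\leq n),\qquad R_{n+i}=(1+\|\Theta\|)R\quad(i\leq r),\qquad R_{n+i}=1/R\quad(r<i\leq n).
\]
This box satisfies the hypothesis of Proposition \ref{prop:box}, and $\delta(Q)=(1+\|\Theta\|)^{r/2}R^r$. That proposition, with \eqref{eq:spec} and Lemma \ref{lem:commutant}, gives (ii). It also gives (i) with exponent $r$.

Suppose that all irreducible representations of $\A$ have dimension at most $k$. Then $\pi\circ f$ is a matrix with at most $k^2$ entries. Each entry is bounded by $\|f\|_\infty$ and has spectrum in the ball. Lemmas \ref{lem:irreps} and \ref{lem:scalar} now give (i) with exponent $r/2$.
\end{proof}

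\section{Three families of counterexamples}\label{sect:examples}

In this section we assume that $\Theta$ is invertible, so that $r=n$. We write $\langle x\rangle:=(1+|x|^2)^{1/2}$.

\begin{lemma}\label{lem:ex1}
There is no constant $C$ such that $\|f\|_\infty\leq C\max_{|\alpha|\leq n}\|L_{\partial^\alpha f}\|$ for all $f\in\Sch(\R^n)$.
\end{lemma}

\begin{proof}
For $h\in\Sch(\R^n)$, let $h^\sharp(x):=\hat h(-\Theta^{-1}x)$. Substituting $w=\xi-\Theta^{-1}x$ and using $x\cdot\Theta^{-1}x=0$, we find
\[
L_hg(x)=(2\pi)^{-n/2}\int\hat h(w)\,e^{iw\cdot x}g(x+\Theta w)\,dw=(2\pi)^{-n/2}\int h^\sharp(x-\Theta\xi)\,g(\Theta\xi)\,e^{ix\cdot\xi}\,d\xi .
\]
The right side is $L_{h^\sharp}$ applied to the inverse Fourier transform of $g\circ\Theta$. Therefore
\begin{equation}\label{eq:sharp}
\|L_h\|=|\det\Theta|^{-1/2}\|L_{h^\sharp}\| .
\end{equation}
(This reflects the known fact that the Weyl quantization of the Dirac measure is a multiple of the parity operator \cite{grossmann}.)

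Let $\chi$ be the cutoff function of Appendix \ref{sect:appendix}. For $N\geq2$, define $f_N$ by $\hat f_N(w)=\langle w\rangle^{-n}\chi(w/N)$. For $|\alpha|\leq n$, the functions $w^\alpha\hat f_N(w)$ stay in a bounded subset of $\B(\R^n)$ as $N$ varies. By \eqref{eq:sharp} and Theorem C(b), $\|L_{\partial^\alpha f_N}\|\lesssim1$. But $f_N(0)=(2\pi)^{-n/2}\int\hat f_N\gtrsim\log N$.
\end{proof}

The other two families are built from one system of wave packets. Fix $g\in\Sch(\R^n)$ with $\|g\|_2=1$ and with $\hat g$ supported in the ball of radius $1/4$. The functions $g_j:=W(j)g$, $j\in\Z^n$, have disjoint Fourier supports, so they are orthonormal. Put $\omega:=\omega_{g,g}$ and $\omega_{jk}:=\omega_{g_j,g_k}$. By \eqref{eq:omega}, $\int\omega=1$ and $\hat\omega$ has compact support. By \eqref{eq:W},
\[
W(-j)W(w)W(k)=e^{-ik\cdot\Theta j}\,e^{-iw\cdot\Theta(j+k)}\,W(w+k-j).
\]
Fourier inversion in \eqref{eq:omega} then gives
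\begin{equation}\label{eq:packets}
\omega_{jk}(x)=c_{jk}\,e^{i(k-j)\cdot x}\,\omega\bigl(x+\Theta(j+k)\bigr),\qquad|c_{jk}|=1 .
\end{equation}
For $N\geq2$, let $Z_N:=\{1,\dots,N\}^n$. We shall use the elementary estimates
\begin{equation}\label{eq:sums}
\sum_{j,k\in Z_N}\langle j-k\rangle^{-n}\asymp N^n\log N,\qquad\sup_{y\in\R^n}\sum_{j\in\Z^n}\langle y+\Theta j\rangle^{-n-1}<\infty .
\end{equation}

\begin{lemma}\label{lem:ex2}
If $\A$ is not subhomogeneous, there is no constant $C$ such that $\|L_f\|\leq C\|f\|_{C_b^n}$ for all $f\in\B^\A(\R^n)$.
\end{lemma}

\begin{proof}
Let $H_N:=\ell^2(Z_N)$, with canonical basis $(e_j)$. Let $f\colon\R^n\to B(H_N)$ be the matrix function with entries
\[
f_{jk}:=\langle j-k\rangle^{-n}\,\overline{\omega_{jk}} .
\]
By \eqref{eq:packets}, $|\partial^\alpha f_{jk}(x)|\lesssim\langle x+\Theta(j+k)\rangle^{-n-1}$ for $|\alpha|\leq n$. By \eqref{eq:sums}, the absolute row and column sums of $\partial^\alpha f(x)$ are bounded independently of $x$ and $N$. Schur's test gives $\|f\|_{C_b^n}\lesssim1$.

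On the other hand, $u:=\sum_{j\in Z_N}g_j\otimes e_j$ satisfies $\|u\|_2^2=N^n$ and
\begin{equation}\label{eq:log}
\langle u,L_fu\rangle=\sum_{j,k\in Z_N}\int f_{jk}\,\omega_{jk}=\|\omega\|_2^2\sum_{j,k\in Z_N}\langle j-k\rangle^{-n}\gtrsim N^n\log N .
\end{equation}

It remains to move $f$ into $\A$. Choose an irreducible representation $\pi$ of dimension at least $N^n$, and regard $H_N$ as a subspace of $H_\pi$. Let $\A_0$ be the C$^*$-subalgebra of those $b\in\A$ for which $H_N$ reduces $\pi(b)$. By Kadison's transitivity theorem \cite[Theorem 2.7.5]{pedersen}, each self-adjoint operator on $H_N$ is the restriction of $\pi(b)$ for some self-adjoint $b\in\A$. Such a $b$ lies in $\A_0$. Thus $b\mapsto\pi(b)|_{H_N}$ is a $*$-homomorphism of $\A_0$ onto $B(H_N)$.

A $*$-homomorphism onto a matrix algebra has a linear right inverse $\lambda$ of norm one \cite{choieffros}. Then $\|\lambda\circ f\|_{C_b^n}\lesssim1$, and the compression of $\pi\circ\lambda\circ f$ to $H_N$ is $f$. By Lemma \ref{lem:irreps} and \eqref{eq:log}, $\|L_{\lambda\circ f}\|\gtrsim\log N$.
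\end{proof}

For scalar symbols, random signs take the place of the vectors $e_j$. The resulting divergence is of the same kind as the one in the matching theorem of Ajtai, Koml\'os and Tusn\'ady \cite{akt}.

\begin{lemma}\label{lem:ex3}
Let $d:=n/2$. There is no constant $C$ such that $\|L_f\|\leq C\|f\|_{C_b^d}$ for all $f\in\B(\R^n)$.
\end{lemma}

\begin{proof}
Suppose there is one. Let $u,v\in\Sch(\R^n)$ and $F:=\langle D\rangle^{-d}\omega_{u,v}$. Consider the functional $\Phi(f):=\int f\,\omega_{u,v}$ on the Sobolev spaces $W^{d,p}(\R^n)$. By \eqref{eq:omega}, our assumption and mollification, its norm on $W^{d,\infty}$ is $\lesssim\|u\|_2\|v\|_2$. By Plancherel's theorem, its norm on $W^{d,2}$ is $\lesssim\|F\|_2$.

DeVore and Scherer \cite{devorescherer} proved the real interpolation identity
\[
(W^{d,1},W^{d,\infty})_{1-1/p,\,p}=W^{d,p},\qquad 1<p<\infty .
\]
By reiteration, $(W^{d,2},W^{d,\infty})_{1/2,\,4}=W^{d,4}$. Hence
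\[
|\Phi(f)|\lesssim\bigl(\|u\|_2\|v\|_2\|F\|_2\bigr)^{1/2}\|f\|_{W^{d,4}} .
\]
Take $f:=\langle D\rangle^{-d}\bar F$. Then $\Phi(f)=\|F\|_2^2$, and $\|f\|_{W^{d,4}}\lesssim\|F\|_4$ by Mikhlin's multiplier theorem. Raising to the fourth power, we obtain
\begin{equation}\label{eq:interp}
\|F\|_2^6\lesssim\|u\|_2^2\,\|v\|_2^2\,\|F\|_4^4 .
\end{equation}

Now let $u:=\sum_{j\in Z_N}\varepsilon_jg_j$ and $v:=\sum_{k\in Z_N}\varepsilon_k'g_k$, with independent symmetric random signs. Then $\|u\|_2^2=\|v\|_2^2=N^n$, and
\[
F=\sum_{j,k\in Z_N}\varepsilon_j\varepsilon_k'F_{jk},\qquad F_{jk}:=\langle D\rangle^{-d}\omega_{jk}.
\]
By \eqref{eq:packets}, $|F_{jk}(x)|=|(\langle D+k-j\rangle^{-d}\omega)(x+\Theta(j+k))|$. Since $\hat\omega\in C_c^\infty$, the functions $\langle l\rangle^d\langle D+l\rangle^{-d}\omega$, $l\in\Z^n$, form a bounded subset of $\Sch(\R^n)$, and their $L^2$ norms are bounded below. So
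\[
\|F_{jk}\|_2^2\asymp\langle j-k\rangle^{-n},\qquad|F_{jk}(x)|^2\lesssim\langle j-k\rangle^{-n}\langle x+\Theta(j+k)\rangle^{-n-1}.
\]
Put $S(x):=\sum_{j,k\in Z_N}|F_{jk}(x)|^2$. By \eqref{eq:sums}, $\int S\asymp N^n\log N$. Summing first over the pairs with a fixed difference $k-j$, we also get $\|S\|_\infty\lesssim\log N$.

The products $\varepsilon_j\varepsilon_k'$ are orthonormal, so $\mathbb E|F(x)|^2=S(x)$. For the fourth moment, use $\mathbb E|\sum\varepsilon_ja_j|^4\leq3(\sum|a_j|^2)^2$ twice, with Minkowski's inequality in between:
\[
\mathbb E|F(x)|^4\leq3\,\mathbb E\Bigl(\sum_j\Bigl|\sum_k\varepsilon_k'F_{jk}(x)\Bigr|^2\Bigr)^2\leq3\Bigl(\sum_j\Bigl(\mathbb E\Bigl|\sum_k\varepsilon_k'F_{jk}(x)\Bigr|^4\Bigr)^{1/2}\Bigr)^2\leq9\,S(x)^2 .
\]
Taking expectations in \eqref{eq:interp} and using Jensen's inequality, we arrive at
\[
N^{3n}(\log N)^3\lesssim\bigl(\mathbb E\|F\|_2^2\bigr)^3\leq\mathbb E\|F\|_2^6\lesssim N^{2n}\int S^2\lesssim N^{3n}(\log N)^2 .
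\]
This is false for large $N$.
\end{proof}

\section{Proof of Theorem B}\label{sect:B}

We return to an arbitrary $J$, in the coordinates of Section \ref{sect:rank}.

(a) The operators $T_j:=(P_jo_T)(0)$ lie in $\CJ$, because by Lemma \ref{lem:commutant} this space is closed and contains the orbits of its elements. They satisfy $o_{T_j}=P_jo_T$ and $T=\sum_jT_j$. By Proposition \ref{prop:rank}(ii) and (Z1), $T_j=L_{f_j}$ with
\[
\|f_j\|_\infty\lesssim2^{jr}\|T_j\|\lesssim2^{-js}\|o_T\|_{\Lambda^{s+r}} .
\]
By \eqref{eq:equiv} and (Z2), $f:=\sum_jf_j$ satisfies the required estimate. Since \eqref{eq:weak} is closed, $T=L_f$.

(b) By Proposition \ref{prop:rank}(i) and (Z1), $\|L_{P_jf}\|\lesssim2^{-js}\|f\|_{\Lambda^{s+\kappa}}$. Hence $\sum_jL_{P_jf}$ converges in $\CJ$, and its sum is $L_f$. The estimate for its orbit follows from \eqref{eq:equiv} and (Z2).

Now let $J\neq0$. We claim that neither of the following inequalities holds on $\B^\A(\R^n)$:
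\begin{equation}\label{eq:false}
\|f\|_\infty\lesssim\|o_{L_f}\|_{C_b^r},\qquad\qquad\|L_f\|\lesssim\|f\|_{C_b^\kappa}.
\end{equation}
Suppose that $f$ depends only on the first $r$ variables. By Lemma \ref{lem:irreps}, $L_f$ has the same norm as the corresponding operator on $E_r$, so we may assume that $r=n$. The same lemma gives $\|L_{fb}\|=\|L_f\|$ for scalar $f$ and for $b\in\A$ of norm one. Finally, $\partial^\alpha o_{L_f}(0)=L_{\partial^\alpha f}$ by \eqref{eq:equiv}. So the first inequality fails by Lemma \ref{lem:ex1}. The second fails by Lemma \ref{lem:ex3} if $\A$ is subhomogeneous, and by Lemma \ref{lem:ex2} if it is not.

(d) The adjointable $T\in\CJ$ with orbit of class $C^r$ form a Banach space under the norm $\|o_T\|_{C_b^r}$. If each of them had a symbol in $L^\infty(\R^n,\LM)$, the closed graph theorem would give the first inequality in \eqref{eq:false}. If $L_f$ were bounded for every $f\in C_b^\kappa(\R^n,\A)$, it would give the second.

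(c) Suppose that the inclusion in (a) holds for some $s$ with $r'\in[0,r)$ in place of $r$. By the closed graph theorem, so does the estimate. Let $f\in\B^\A(\R^n)$, and apply the estimate to $P_jf$. Using \eqref{eq:piece}, \eqref{eq:equiv}, (Z1) and (Z3), we get
\[
2^{js}\|P_jf\|_\infty\lesssim\|P_jf\|_{\Lambda^s}\lesssim\|P_jo_{L_f}\|_{\Lambda^{s+r'}}\lesssim2^{j(s+r')}\|P_jo_{L_f}\|_\infty\lesssim2^{j(s+r'-r)}\|o_{L_f}\|_{C_b^r}.
\]
Dividing by $2^{js}$ and summing over $j$ gives the first inequality in \eqref{eq:false}, a contradiction. In the same way, if (b) held with $\kappa'\in[0,\kappa)$, we would have
\[
2^{js}\|L_{P_jf}\|\lesssim\|P_jo_{L_f}\|_{\Lambda^s}\lesssim\|P_jf\|_{\Lambda^{s+\kappa'}}\lesssim2^{j(s+\kappa'-\kappa)}\|f\|_{C_b^\kappa},
\]
and summation would give the second inequality in \eqref{eq:false}. \qed

\appendix

\section{Vector-valued H\"older--Zygmund classes}\label{sect:appendix}

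Let $Y$ be a Banach space, $s>0$ and $k:=\lfloor s\rfloor+1$. Write $\Delta_hF:=F(\,\cdot+h)-F$. The Banach space $\Lambda^s(\R^m,Y)$ consists of the bounded continuous functions $F\colon\R^m\to Y$ with
\[
\|F\|_{\Lambda^s}:=\|F\|_\infty+\sup_{h\neq0}|h|^{-s}\|\Delta_h^kF\|_\infty<\infty .
\]
Fix $\chi\in C_c^\infty(\R^m)$ with $0\leq\chi\leq1$, equal to $1$ for $|w|\leq1$ and to $0$ for $|w|\geq2$. Put
\[
P_0:=\chi(D),\qquad P_j:=\chi(2^{-j}D)-\chi(2^{1-j}D)\quad(j\geq1).
\]
We have used three standard facts.
\begin{enumerate}
\item[(Z1)] If $F\in\Lambda^s$, then $\|P_jF\|_\infty\lesssim2^{-js}\|F\|_{\Lambda^s}$, and $\sum_jP_jF=F$ uniformly.
\item[(Z2)] If $G_j$ has spectrum in the ball $|w|\leq2^{j+1}$ and $\|G_j\|_\infty\leq M2^{-js}$ for all $j\geq0$, then $\|\sum_jG_j\|_{\Lambda^s}\lesssim M$.
\item[(Z3)] For integers $0<l<s$, there are continuous inclusions $\Lambda^s\subseteq C_b^l\subseteq\Lambda^l$. In particular, $\bigcap_{s>0}\Lambda^s(\R^m,Y)=\B^Y(\R^m)$.
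\end{enumerate}

For scalar functions, (Z1) is classical \cite[\S2.5.12]{triebel}. The general case follows by composing with functionals of norm one. Next, if $G$ has spectrum in the ball of radius $R$, then $G=\chi(D/2R)G$. This gives Bernstein's inequality $\|\partial^\alpha G\|_\infty\lesssim R^{|\alpha|}\|G\|_\infty$. In (Z2) we therefore have
\[
\|\Delta_h^kG_j\|_\infty\lesssim M2^{-js}\min(1,2^j|h|)^k,
\]
and the sum over $j$ is $\lesssim M|h|^s$. The first inclusion in (Z3) follows from (Z1) and Bernstein's inequality, and the second from the mean value inequality.

Finally, $P_j=\sum_{|i-j|\leq1}P_iP_j$. So (Z1) and (Z2) give, for every bounded continuous $F$,
\begin{equation}\label{eq:piece}
\|P_jF\|_{\Lambda^s}\asymp2^{js}\|P_jF\|_\infty .
\end{equation}

\end{document}
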